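# Stochastic duality of every order: a generator criterion without smoothness, and the classification of diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real $k>0$ we give a necessary and sufficient condition on the generator for a Lévy-type process on $\mathbb R$ to have a dual of order $k$. The coefficients are only continuous, may degenerate and may grow linearly, and the jumps may have infinite activity. For diffusions we make the condition explicit and find changes of regime at $k=1,2,3$. In particular, for $k\ne1,2$, a diffusion with bounded coefficients is monotone of order $k$ only if its coefficients are constant. For bounded jump rates we give a criterion that requires no regularity.

## 1. Introduction and results

Fix $k>0$. Let $X,Y$ be Markov processes on $\mathbb R$ with transition functions $P_t,Q_t$. Following Kolokoltsov [1], $Y$ is a *dual of order $k$* of $X$ if
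$$E(X_t^x-y)_+^{k-1}=E(x-Y_t^y)_+^{k-1}\qquad\text{for all }t\ge0,\ x,y\in\mathbb R .$$
Here $r_+^{k-1}=0$ for $r\le0$, except that $0_+^0=1$. For $k<1$ the value $+\infty$ is allowed. The case $k=1$ is Siegmund duality [2], and $k=2$ is put–call symmetry.

Let $\Phi_s=x_+^{s-1}/\Gamma(s)$, $s\in\mathbb R$, be the Riemann–Liouville distributions. They are homogeneous of degree $s-1$, are supported in $[0,\infty)$, and satisfy
$$\Phi_0=\delta,\qquad \Phi_s*\Phi_{s'}=\Phi_{s+s'},\qquad \Phi_s'=\Phi_{s-1},\qquad x\Phi_s=s\Phi_{s+1}.\tag{1}$$
Put $I^k=\Phi_k*$, $D^k=\Phi_{-k}*$ and $e_y(x)=\Phi_k(x-y)$. Let $I_-^k,D_-^k$ be the reflected operators. Write $\mathcal D=C_c^\infty(\mathbb R)$, $\mathcal D_+$ for its nonnegative elements, and $\langle x\rangle=\sqrt{1+x^2}$.

For $\psi\in\mathcal D$, the function $D_-^k\psi$ vanishes near $+\infty$ and is $O(\langle x\rangle^{-k-1})$. We extend $D^k$ by $\langle D^ku,\psi\rangle=\int u\,D_-^k\psi$. As in [1], $X$ is *monotone of order $k$* if $D^kP_te_y$ is a positive measure for all $t,y$.

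### Previous results

To my knowledge, the best results for general $k$ are Theorems 5.1–5.3 of [1]. They treat two separate classes: diffusions with smooth coefficients, and bounded jump kernels that are $k$ times differentiable. Their conditions come from computing the formal dual generator. The diffusions that satisfy these conditions are not identified there.

For $k=1$, generator criteria for Lévy-type processes are in [3, 4, 5]. For $k=2$, Ekström and Tysk [6] prove that an infinitesimal condition implies preservation of convexity in regular jump-diffusion models, and Jourdain [7] derives put–call duality from stochastic flows. Kraaij and Schauer [8] give an abstract sufficient condition for preservation of a cone, which assumes an auxiliary operator with positive resolvent. Foucart and Vidmar [9] study the related Laplace duality.

### The general criterion

Consider
$$Lf(x)=a(x)f''(x)+b(x)f'(x)+\int\big[f(x+z)-f(x)-zf'(x)1_{|z|\le\langle x\rangle/2}\big]\nu(x,dz),$$
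where $a\ge0$, $b$ and the kernel $\nu$ are Borel. Put
$$\omega_\eta(x)=\langle x\rangle^{-2}\int_{|z|\le\eta\langle x\rangle}z^2\,\nu(x,dz).$$

* **(H1)** The functions $a/\langle x\rangle^2$, $b/\langle x\rangle$ and $\int\min(1,z^2/\langle x\rangle^2)\,\nu(x,dz)$ are bounded, and $\lim_{\eta\to0}\limsup_{|x|\to\infty}\omega_\eta(x)=0$.
* **(H2)** For some $\varepsilon>0$, the bound
$$\int_{|z|>\langle x\rangle/2}W(x+z)\,\nu(x,dz)\le CW(x)\tag{2}$$
holds for $W=\langle x\rangle^{\min(k-1,0)-\varepsilon}$ and, if $k\ge1$, also for $W=(1+x_+)^{k-1+\varepsilon}$.
* **(H3)** $Lf$ is continuous for $f\in\mathcal D$, and the càdlàg martingale problem for $(L,\mathcal D)$ is well posed. Its solution is $X$.

For example, (H1) and (H2) hold if the usual Lévy–Khintchine coefficients are bounded and $\sup_x\int_{|z|>1}|z|^{|k-1|+\varepsilon}\nu(x,dz)<\infty$.

**Theorem 1.** Let $k>0$ and assume (H1)–(H3). The following are equivalent.

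1. $X$ is monotone of order $k$.
2. The operator $D^kLI^k$ is positive off the diagonal:
$$\int (LI^k\varphi)\,D_-^k\psi\ \ge0\quad\text{for all }\varphi,\psi\in\mathcal D_+\text{ with disjoint supports.}\tag{G}$$
3. There are a conservative Markov process $Y$ and a constant $c$ such that
$$E(X_t^x-y)_+^{k-1}=e^{ct}\,E(x-Y_t^y)_+^{k-1}\quad\text{for all }t,x,y.$$

In that case $Q_t$ and $c$ are unique. If $f_k$ is smooth, vanishes on $(-\infty,0]$ and equals $x^{k-1}$ on $[1,\infty)$, then
$$c=\lim_{R\to\infty}kR^{-k}\int_0^RLf_k(x)\,dx.\tag{3}$$
The generator of $Y$ is given, for $\varphi,\psi\in\mathcal D$, by
$$\frac{d}{dt}\Big|_{t=0}\int\varphi\,Q_t\psi=\int (LI^k\varphi)\,D_-^k\psi-c\int\varphi\psi.\tag{4}$$
A dual of order $k$ exists if and only if (G) holds and $c=0$. A sub-Markov dual exists if and only if (G) holds and $c\le0$.

### Diffusions

**Theorem 2.** Let $\nu=0$ and assume (H1) and (H3). Then $X$ is monotone of order $k$ if and only if the following holds.

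| Order | Condition |
|---|---|
| $k>3$ | $b$ is affine and $a$ is a polynomial of degree at most $2$ |
| $2<k\le3$ | $b$ is affine, $a\in C^1$, and $a'$ is convex |
| $k=2$ | $b$ is convex |
| $0<k<2$ | inequality (5) |

Here, with $T_j\sim\mathrm{Beta}(j-k,k+1)$,
$$(k-1)\,E\big[3b''(x-rT_2)+(k-2)a'''(x-rT_3)\big]\ge0\qquad(x\in\mathbb R,\ r>0).\tag{5}$$
For nonsmooth coefficients, (5) is required of $(a*\theta,b*\theta)$ for all $\theta\in\mathcal D_+$. For $k>2$ the constant is $c=(k-1)\big(b'+(k-2)a_\infty\big)$, where $a_\infty=\lim_{x\to+\infty}a(x)/x^2$.

The cases $k=1,2$ are essentially classical. The other cases have the following consequences.

**Corollary.** In the setting of Theorem 2:

(a) If $k\ne1,2$ and $a,b$ are bounded, then $X$ is monotone of order $k$ only if $a$ and $b$ are constant.

(b) Let $b=0$ and let $a$ be nonconstant. Then $X$ has no dual of any order $k\notin[1,2]$. For $1<k<2$ it has one if and only if $a\in C^1$, $a'$ is concave and $a_\infty=0$.

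Section 6 also gives a process that has a dual although its diffusion part is not monotone. So Theorem 1 cannot be obtained by treating the diffusion and jump parts separately, as is done in [1].

### Bounded jump rates

Hypothesis (H2) asks for slightly more integrability than the duality relation itself. For the class considered in [1, Theorem 5.3], none of (H1)–(H3) is needed.

**Theorem 3.** Let $L=q(\Pi-\mathrm{Id})$, where $q>0$ and $\Pi$ is any Borel probability kernel. If $k>1$, assume that $P_te_y$ is finite everywhere. Then $X$ has a dual of order $k$ if and only if there is a probability kernel $\hat\Pi$ with
$$\Pi e_y(x)=\int e_z(x)\,\hat\Pi(y,dz)\quad\text{for all }x,y.$$
The dual then has generator $q(\hat\Pi-\mathrm{Id})$.

### Method

Condition (G) is convex and invariant under the affine group. Averaging $L$ over that group, as in Gårding's construction of smooth vectors, therefore preserves (G). It also gives smoothness with the right behaviour at infinity. We then prove a minimum principle for $D^kLI^k$ with $L$ replaced by its regularization. Applying a minimum principle to a derivative of the solution is the idea of [6], and working with resolvents is the idea of [8].

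## 2. Fractional integrals

Fix $\chi\in\mathcal D_+$, nonincreasing in $|x|$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_R=\chi(\cdot/R)$ for $R\ge1$.

Let $w_{\alpha,\beta}>0$ be smooth, equal to $|x|^\alpha$ for $x\le-1$ and to $x^\beta$ for $x\ge1$. For such a weight $w$, let $B^j(w)$ be the Banach space of $C^j$ functions with finite norm
$$\|f\|_j=\max_{i\le j}\sup_x\langle x\rangle^i|f^{(i)}(x)|/w(x).$$
Put $S(w)=\bigcap_jB^j(w)$ and $S^{\alpha,\beta}=S(w_{\alpha,\beta})$. Note that $w(y)\asymp w(x)$ for $|y-x|\le\langle x\rangle/2$.

**Lemma 1.** If $\alpha+s<0$, $\beta>-1$ and $\alpha\le\beta$, then $f\mapsto\Phi_s*f$ is continuous from $S^{\alpha,\beta}$ to $S^{\alpha+s,\beta+s}$. In particular, if $\alpha<0$, $\beta>k-1$ and $\alpha\le\beta$, then $I^k:S^{\alpha-k,\beta-k}\to S^{\alpha,\beta}$ is an isomorphism with inverse $D^k$.

*Proof.* Fix $x$, and put $R=\langle x\rangle$ and $w=w_{\alpha,\beta}$. Write $f=f_1+f_2$ with $f_1=f\,\chi(4(\cdot-x)/R)$. By homogeneity,
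$$|(\Phi_s*f_1)^{(j)}(x)|\le CR^{s-j}w(x).$$
Since $x-y\asymp R+|y|$ for $y\le x-R/4$,
$$|(\Phi_s*f_2)^{(j)}(x)|\le C\int_{-\infty}^x(R+|y|)^{s-1-j}w(y)\,dy.$$
For $x\le1$ this is $O(R^{s-j+\alpha})$. For $x>1$, the range $y<-R$ contributes $O(R^{s-j+\alpha})$ and the rest contributes $O(R^{s-j+\beta})$. The constants involve finitely many seminorms of $f$.

For $f\in S^{\alpha,\beta}$ we have $f\chi_R\to f$ in every $S^{\alpha',\beta'}$ with $\alpha'>\alpha$, $\beta'>\beta$. So the inversion identities, and agreement with the weak definition of $D^k$, extend from $\mathcal D$. ∎

Fix $\rho\in\mathcal D_+$ with integral one, supported in $[0,1]$ if $k\ne1$ and in $[-1,0]$ if $k=1$. For $0<\delta\le1$ put $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$. Then
$$e_y*\rho_\delta\to e_y\ \text{ pointwise as }\delta\to0,\qquad e_y*\rho_\delta\le\begin{cases}Ce_y,&k\ne1,\\ e_{y-1},&k=1.\end{cases}\tag{6}$$
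For $k<1$ the bound follows from $r^k-(r-\delta)_+^k\le\delta r^{k-1}$.

Let $\mathcal U$ be the class of functions $u$ with $\int_{-\infty}^N|u|\langle x\rangle^{-1}dx<\infty$ for every $N$. Splitting at $|x-z|=1$ and using Hölder's inequality gives
$$\sup_z\int e_z(x)\langle x\rangle^{-1}dx<\infty\qquad\text{if }k<1.\tag{7}$$
When the limit exists, define
$$M(u)=\lim_{R\to\infty}\Gamma(k+1)R^{-k}\int_0^Ru .$$

Part (a) of the next lemma is a variant of Williamson's representation of multiply monotone functions [10].

**Lemma 2.** Let $\mu$ be a positive Radon measure.

(a) If $u\in\mathcal U$ and $D^ku=\Lambda_0+\mu$, with $\Lambda_0$ a compactly supported distribution, then $I^k\mu\in L^1_{loc}$ and $u=\Phi_k*\Lambda_0+I^k\mu$ as distributions.

(b) If $I^k\mu\in\mathcal U$, then $D^kI^k\mu=\mu$.

(c) If $I^k\mu\in L^1_{loc}$, then $M(I^k\mu)=\mu(\mathbb R)\in[0,\infty]$.

(d) If $I^k\mu\in L^1_{loc}$ agrees a.e. on an open set with a continuous function, then it agrees with it everywhere on that set.

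*Proof.* (a) Let $\theta\in\mathcal D_+$ and $g=I_-^k\theta\ge0$. For large $R$, the function $g(1-\chi_R)$ vanishes on $[-R,\infty)$, and its reflection is bounded in $S^{-1,k-1}$ uniformly in $R$. By Lemma 1,
$$|D_-^k(g\chi_R)-\theta|\le C\langle x\rangle^{-1}1_{x\le-R}.$$
Hence, by monotone convergence,
$$\int u\theta=\lim_R\langle D^ku,g\chi_R\rangle=\langle\Lambda_0,g\rangle+\int\theta\,I^k\mu.$$

(b) Use Fubini's theorem and $I_-^kD_-^k\psi=\psi$.

(c) The expression defining $M$ equals $\int R^{-k}[(R-y)_+^k-(-y)_+^k]\,\mu(dy)$, and the integrand tends to $1$. If $\mu$ is infinite, apply Fatou's lemma. Otherwise use the bound $1$ for $k\le1$ and the bound $k(1+y_-)^{k-1}$ for $k>1$. The latter is $\mu$-integrable because $I^k\mu$ is finite a.e.

(d) By (6), $(I^k\mu)*\rho_\delta\to I^k\mu$ at every point. This uses dominated convergence where $I^k\mu$ is finite and Fatou's lemma where it is infinite. ∎

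**Lemma 3.** Let $k<1$ and let $P,Q$ be finite positive kernels. Put $U(x,y)=Pe_y(x)$ and $V(x,y)=\int e_z(x)\,Q(y,dz)$. If $U=V$ a.e. on every horizontal line and on every vertical line, then $U=V$ everywhere.

*Proof.* Let $Z,Z'$ be independent standard $k$-stable subordinators, with densities $p_s$. Their potential density is $\int_0^\infty p_s(r)\,ds=\Phi_k(r)$. Hence $E\Phi_k(r-Z_s)=\int_s^\infty p_\tau(r)\,d\tau$ increases to $\Phi_k(r)$ as $s\downarrow0$, for every $r$. Put
$$W(s,s')=EU(x-Z_s,y+Z'_{s'})=EV(x-Z_s,y+Z'_{s'}).$$
Then $\sup_sW=EV(x,y+Z'_{s'})=EU(x,y+Z'_{s'})$, so $\sup_{s'}\sup_sW=U(x,y)$. Symmetrically, $\sup_s\sup_{s'}W=V(x,y)$. ∎

## 3. Regularizing the generator

Assume (H1)–(H3) in Sections 3–5.

**Weights.** By Hölder's inequality, the set of $(\alpha,\beta)$ for which $w_{\alpha,\beta}$ satisfies (2) is convex. It contains $(0,0)$. For $k\ge1$ it contains the segment from $(-\varepsilon,-\varepsilon)$ to $(0,k-1+\varepsilon)$. For $k<1$ it contains the segment from $(k-1-\varepsilon,k-1-\varepsilon)$ to $(0,0)$.

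So there is an open interval $\mathcal B\ni k-1$, contained in $(\max(-1,k-2),\infty)$, such that (2) holds for weights
$$w_\beta=w_{\alpha(\beta),\beta},\qquad\beta\in\mathcal B,$$
where $\alpha(\beta)<0$, $\alpha(\beta)\le\beta$, and $\alpha$ is strictly increasing. Write $B^j_\beta=B^j(w_\beta)$ and $S_\beta=S(w_\beta)$.

We have $w_\beta\in\mathcal U$. If $\beta<\beta'$, then $w_\beta=o(w_{\beta'})$ at both ends of $\mathbb R$. Consequently every element of $B_\beta^2$ is a limit of test functions in $B^2_{\beta'}$.

Taylor's formula, (H1) and (2) give, for $f\in B_\beta^2$ and $0<\eta\le1/2$,
$$|Lf(x)-a(x)f''(x)|\le w_\beta(x)\big(C\omega_\eta(x)\|f\|_2+C_\eta\|f\|_1\big).\tag{8}$$
The same bound holds with the weight $1$. By approximation, $Lf$ is continuous. Thus $L:B_\beta^2\to B^0_\beta$ is bounded.

**Averaging.** Let $\mathbb G$ be the group of maps $g(x)=e^sx+h$, with right Haar measure $dg$. Put $U_gf=f\circ g$, and $T_g=U_gTU_g^{-1}$ for an operator $T$. The $U_g$ are bounded on each $B^j(w)$, locally uniformly in $g$. Moreover,
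$$f\in S(w)\iff g\mapsto U_gf\text{ is }C^\infty\text{ with values in }B^0(w).\tag{9}$$
The forward implication follows from Taylor's formula and holds also with values in $B^2(w)$. For the converse, differentiation at the identity gives $\partial^jf,\ (x\partial)^jf\in B^0(w)$ for all $j$.

Let $\varrho_n$ be smooth probability densities on $\mathbb G$ whose compact supports shrink to the identity. Define, pointwise,
$$\bar L_nf=\int L_gf\,\varrho_n(g)\,dg,\qquad L_n=\bar L_n+\tfrac1n\langle x\rangle^2\partial^2 .$$
These operators are bounded from $B_\beta^2$ to $B_\beta^0$, uniformly in $n$. Since $(\bar L_n)_{g'}=\int L_g\,\varrho_n(gg'^{-1})\,dg$,
$$g\mapsto(L_n)_g\ \text{ is }C^\infty\text{ in the operator norm }B^2_\beta\to B_\beta^0.\tag{10}$$
By (9), (10) and the Leibniz rule, $L_n$ maps $S_\beta$ continuously into itself.

**Martingale problems.** We use two facts from [11, Theorems 4.3.8, 4.3.12, 4.5.4, Lemma 4.5.1, Remark 4.5.2]. They concern operators $T:\mathcal D\to C_0(\mathbb R)$ that satisfy the positive maximum principle and have $T\chi_R\to0$ boundedly pointwise.

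* The martingale problem for $T$ has a càdlàg solution from every point. Solutions do not explode and have no fixed discontinuities.
* Suppose $T_nf\to Tf$ uniformly for $f\in\mathcal D$, $x_n\to x$, and the problem for $T$ is well posed. Then any solutions for $T_n$ from $x_n$ converge in law to the solution for $T$ from $x$.

The operators $L$ and $L_n$ are of this kind, because (H2) gives $Lf=O(\langle x\rangle^{-\varepsilon})$ for $f\in\mathcal D$. Also $L_nf\to Lf$ uniformly, since
$$L_gf-Lf=U_gL(U_g^{-1}f-f)+(U_gLf-Lf).$$
Choose solutions $X^{n,x}$ for $L_n$.

**Lemma 4.** Let $\beta\in\mathcal B$. There is $\lambda_0$, independent of $n$ and $x$, such that for $(T,Z)=(L,X^x)$ or $(L_n,X^{n,x})$,
$$Ew_\beta(Z_t)\le e^{\lambda_0t}w_\beta(x),\qquad Ef(Z_t)=f(x)+\int_0^tE\,Tf(Z_s)\,ds\quad(f\in B_\beta^2).$$
For $f\in B_\beta^0$, the function $P_tf$ is continuous, $P_tf\to f$ pointwise as $t\to0$, and $Ef(X_t^{n,x})\to P_tf(x)$.

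*Proof.* The functions $w_\beta\chi_R$ are bounded in $B_\beta^2$, so $|T(w_\beta\chi_R)|\le\lambda_0w_\beta$. Stopping at the exit time $\tau_R$ from $[-R,R]$ gives
$$E[w_\beta(Z_t);t<\tau_R]\le w_\beta(x)+\lambda_0\int_0^tE[w_\beta(Z_s);s<\tau_R]\,ds.$$
Gronwall's lemma and $R\to\infty$ give the moment bound.

Now use this bound for some $\beta'>\beta$. It extends Dynkin's formula from $\mathcal D$ to $B_\beta^2$ by approximation in $B_{\beta'}^2$. It also gives the uniform integrability that turns convergence in law into the remaining assertions. ∎

## 4. From the generator to the semigroup

**Proposition 5.** If (G) holds, then $D^kP_tI^k\varphi\ge0$ for all $t\ge0$ and $\varphi\in\mathcal D_+$.

Say that a linear operator $T$ on a space of continuous functions has the *minimum principle* if $v\ge0$ and $v(x_0)=0$ imply $Tv(x_0)\ge0$. Such an operator has the following property.

*Comparison.* If $W>0$, $TW\le\lambda_1W$, $\lambda>\lambda_1$, $u=o(W)$ at $\pm\infty$ and $(\lambda-T)u\ge0$, then $u\ge0$.

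Indeed, otherwise $\vartheta=\max(-u/W)>0$ is attained at some $x_0$. The minimum principle gives $(\lambda-T)(u+\vartheta W)(x_0)\le0$. But this quantity is at least $\vartheta(\lambda-\lambda_1)W(x_0)>0$.

Fix $k-1<\beta<\beta'$ in $\mathcal B$.

**Lemma 6.** After increasing $\lambda_0$, independently of $n$, the operator $\lambda-L_n:B_\beta^2\to B_\beta^0$ is invertible for all $\lambda>\lambda_0$. Its inverse $R_\lambda^n$ has norm at most $(\lambda-\lambda_0)^{-1}$ on $B_\beta^0$ and maps $S_\beta$ into itself.

*Proof.* Put $T^\tau=\tau\bar L_n+\frac1n\langle x\rangle^2\partial^2$ for $0\le\tau\le1$. These operators have the minimum principle. Choose $\lambda_0$ so that $|T^\tau w|\le\lambda_0w$ for $w=w_\beta,w_{\beta'}$ and all $n,\tau$.

Let $u\in B^2_\beta$ and $K=\|(\lambda-T^\tau)u\|_0/(\lambda-\lambda_0)$. Comparison for $Kw_\beta\pm u$, with $W=w_{\beta'}$, gives
$$\|u\|_0\le(\lambda-\lambda_0)^{-1}\|(\lambda-T^\tau)u\|_0.\tag{11}$$

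Averaging (8) gives the same estimate for $\bar L_n$, with a leading coefficient $\bar a\ge0$ and with $\bar\omega_\eta(x)=\int\omega_\eta(gx)\varrho_n(g)\,dg$ in place of $\omega_\eta$. For fixed $n$, $\sup_x\bar\omega_\eta(x)\to0$ as $\eta\to0$. For large $|x|$ this follows from (H1). For $x$ in a compact set, $\bar\omega_\eta(x)$ is at most a constant times the Lebesgue integral of $\omega_\eta$ over a larger compact set, and that integral tends to $0$ by dominated convergence.

The leading coefficient of $T^\tau$ is at least $\langle x\rangle^2/n$. Take $\eta$ small and use the interpolation inequality $\|u\|_1\le\delta\|u\|_2+C_\delta\|u\|_0$. This yields
$$\|u\|_2\le C_n\big(\|T^\tau u\|_0+\|u\|_0\big).$$
Together with (11), we get $\|u\|_2\le C_{n,\lambda}\|(\lambda-T^\tau)u\|_0$ uniformly in $\tau$.

The operator $\lambda-T^0$ is onto. To see this, solve the ordinary differential equation $(\lambda-T^0)u=f$ on $[-R,R]$ with zero boundary values. The solutions are bounded by $\|f\|_0w_\beta/(\lambda-\lambda_0)$, so a subsequence converges locally in $C^2$ as $R\to\infty$. The equation and interpolation put the limit in $B_\beta^2$. By the method of continuity [12, Theorem 5.2], $\lambda-T^1$ is onto.

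Finally, $U_gR_\lambda^nf=(\lambda-(L_n)_g)^{-1}U_gf$. For $f\in S_\beta$ this is smooth in $g$ by (9) and (10). So $R_\lambda^nf\in S_\beta$. ∎

For $\gamma\in\mathcal B$ with $\gamma>k-1$, put $\tilde S_\gamma=S^{\alpha(\gamma)-k,\gamma-k}$. By Lemma 1,
$$A_n=D^kL_nI^k$$
maps $\tilde S_\gamma$ continuously into itself.

**Lemma 7.** If (G) holds, then $A_n$ has the minimum principle on $\tilde S_\gamma$.

*Proof.* *Away from the diagonal.* The operators $I^k$ and $D^k_-$ commute with $U_g$ up to positive factors. So (G) holds for every $L_g$, and hence for $\bar L_n$. Also
$$D^k\langle x\rangle^2\partial^2I^k=\partial^2+(x\partial+k)(x\partial+k-1)$$
is a local operator. Therefore $A_nv(x_0)\ge0$ whenever $v\in\mathcal D_+$ vanishes near $x_0$. This extends to nonnegative $v\in\tilde S_\gamma$ that vanish near $x_0$, since $v\chi_R\to v$ in $\tilde S_{\gamma'}$ for $\gamma'>\gamma$.

*Near the diagonal.* Let $v\ge0$ with $v(x_0)=0$, and put $v_\eta=v\,\chi((\cdot-x_0)/\eta)$. Then $A_n(v-v_\eta)(x_0)\ge0$ and $L_nv_\eta(x_0)\ge0$. It suffices to prove
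$$A_nv_\eta(x_0)-L_nv_\eta(x_0)\to0\qquad(\eta\to0).\tag{12}$$

Since $v(x_0)=v'(x_0)=0$, the functions $v_\eta,v_\eta',v_\eta''$ are uniformly bounded. They are supported in an interval of length $4\eta$.

Call $K$ a *mild kernel* if it is locally integrable, vanishes on $(-\infty,0)$, and is smooth for large $x$ with $K^{(i)}=O(x^{k-1-i})$. For a mild kernel, $K*v_\eta\to0$ in $B_\gamma^2$. To check this, put the derivatives on $v_\eta$ for bounded $x$ and on $K$ for large $x$. In particular, $f_\eta=I^kv_\eta$ satisfies $\|f_\eta\|_2\to0$.

Let $\tau_hf=f(\cdot-h)$ and $T(h)=\tau_hL_n\tau_{-h}$. Then
$$A_nv_\eta(x_0)=\big\langle\Phi_{-k}(h),\,(T(h)\tau_hf_\eta)(x_0)\big\rangle.$$
Split $\Phi_{-k}=\chi\Phi_{-k}+(1-\chi)\Phi_{-k}$. The second part is integrable and is paired with $L_nf_\eta(x_0-h)$ for $h\ge1$. It contributes $O(\|f_\eta\|_2)$.

For the first part, take an integer $N>k$ and use (10) to write
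$$T(h)=\sum_{j<N}h^jT_j+h^NT_N(h),\qquad T_0=L_n,$$
with $T_N(\cdot)$ smooth in operator norm. By (1), $h^N\Phi_{-k}$ is locally integrable, so the remainder also contributes $O(\|f_\eta\|_2)$. Since $h\mapsto\tau_hf_\eta$ is smooth with values in $B_\gamma^2$, each $T_j$ can be taken outside the pairing. Thus
$$A_nv_\eta(x_0)=\sum_{j<N}T_j(K_j*v_\eta)(x_0)+o(1),\qquad K_j=(\chi\,h^j\Phi_{-k})*\Phi_k.$$

By (1), $K_j$ is a constant multiple of $\Phi_j$ plus a smooth function, and the constant is $1$ for $j=0$. Also $K_j$ is the convolution of $\Phi_k$ with a compactly supported distribution. Hence $K_0-\delta$ and the $K_j$ with $j\ge1$ are mild. This proves (12). ∎

*Proof of Proposition 5.* Let $\mathcal K=\{f\in S_\beta:D^kf\ge0\}$ and $W=\langle x\rangle^{-k}w_{\beta'}$. Since $W\in\tilde S_{\beta'}$, we have $A_nW\le\lambda_nW$ for some $\lambda_n\ge\lambda_0$.

For $f\in\mathcal K$ and $\lambda>\lambda_n$, put $v=D^kR_\lambda^nf\in\tilde S_\beta$. Then $v=o(W)$ and $(\lambda-A_n)v=D^kf\ge0$. Comparison gives $v\ge0$. So $R_\lambda^n\mathcal K\subset\mathcal K$.

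This extends to every $\lambda>\lambda_0$. For $\lambda'>\max(\lambda,\lambda_n)$, the series
$$R_\lambda^n=\sum_{j\ge0}(\lambda'-\lambda)^j(R_{\lambda'}^n)^{j+1}$$
converges on $B_\beta^0$. The condition $D^kf\ge0$ is closed in that space, and $R^n_\lambda$ preserves $S_\beta$.

Take $f=I^k\varphi\in\mathcal K$ and $\psi\in\mathcal D_+$. Since $(-\partial_\lambda)^jR_\lambda^n=j!\,(R_\lambda^n)^{j+1}$, the function
$$\lambda\mapsto\int(R_\lambda^nf)\,D_-^k\psi$$
is completely monotone on $(\lambda_0,\infty)$. Dynkin's formula gives $R_\lambda^nf(x)=\int_0^\infty e^{-\lambda t}Ef(X_t^{n,x})\,dt$. By Lemma 4 and dominated convergence, these functions of $\lambda$ converge as $n\to\infty$ to the Laplace transform of the continuous function
$$H(t)=\int(P_tf)\,D_-^k\psi .$$
Pointwise limits of completely monotone functions are completely monotone. Bernstein's theorem and uniqueness of Laplace transforms give $H\ge0$. ∎

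## 5. Proof of Theorem 1

**(3 ⇒ 1).** The identity says $P_te_y=e^{ct}I^kQ_t(y,\cdot)$. This function lies in $\mathcal U$, by Lemma 4 if $k\ge1$ and by (7) if $k<1$. Lemma 2(b) gives $D^kP_te_y=e^{ct}Q_t(y,\cdot)\ge0$.

The same argument shows that at most one family of finite kernels is dual to $P_t$. This gives uniqueness. Once the equivalence is proved, it also gives the last two assertions of the theorem.

**(1 ⇒ 2).** By Fubini's theorem, for $\varphi,\psi\in\mathcal D$,
$$H(t):=\int(P_tI^k\varphi)\,D_-^k\psi=\int\varphi(y)\,\langle D^kP_te_y,\psi\rangle\,dy.$$
By Lemma 4, $H'(0)=\int(LI^k\varphi)\,D_-^k\psi$. If $\varphi,\psi\ge0$ have disjoint supports, then $H\ge0$ and $H(0)=0$. This gives (G). The same calculation gives (4).

**(2 ⇒ 3).** Fix $\gamma\in\mathcal B$ with $\gamma<k-1$. Call a function *negligible* if its absolute value is at most $Cw_\gamma$ everywhere. The operators $P_t$ preserve negligibility, and $M$ vanishes on negligible functions.

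Put $F=I^k\rho\in S_{k-1}$. If $\varphi\in\mathcal D_+$ has integral one, then $I^k\varphi-F$ vanishes near $-\infty$ and is $O(x^{k-2})$ at $+\infty$. So it is negligible.

*Step 1: the dual kernels.* For such $\varphi$, Proposition 5 and Lemma 2(a),(d) give a positive measure $\mu_t^\varphi$ with
$$P_tI^k\varphi=I^k\mu_t^\varphi\quad\text{everywhere}.\tag{13}$$
By Lemma 2(c), its mass is $m(t):=M(P_tF)$. This is finite and does not depend on $\varphi$.

Take $\varphi=\rho_\delta(\cdot-y)$, so that $I^k\varphi=e_y*\rho_\delta$. We have $P_te_y\in\mathcal U$: for $k\ge1$ by Lemma 4, and for $k<1$ by (13), (7) and Fatou's lemma. By (6) and dominated convergence, as $\delta\to0$ the measures $\mu_t^\varphi$ converge as distributions to
$$\tilde Q_t(y,\cdot):=D^kP_te_y .$$
Hence $\tilde Q_t$ is a positive kernel of mass at most $m(t)$. By Lemma 2(a),
$$P_te_y(x)=\int e_z(x)\,\tilde Q_t(y,dz)\tag{14}$$
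for every $y$ and a.e. $x$. Since $(F-e_y)_+$ is negligible, $\tilde Q_t(y,\mathbb R)=M(P_te_y)\ge m(t)$. So the mass is exactly $m(t)$.

*Step 2: (14) holds for all $x$.*

* For $k>1$, use the continuity of $P_te_y$ and Lemma 2(d).
* For $k=1$, $P_te_y$ is the decreasing limit of the continuous nondecreasing functions $P_t(e_y*\rho_\delta)$. So it is right-continuous, as is the right side of (14).
* For $k<1$, Fubini's theorem gives $\mu_t^\varphi=\int\varphi(y)\tilde Q_t(y,\cdot)\,dy$. Then (13) shows that (14) holds for every $x$ and a.e. $y$. Apply Lemma 3.

By Tonelli's theorem, $P_tI^k\mu=I^k(\mu\tilde Q_t)$ for every positive Radon measure $\mu$. With Lemma 2(b), this gives $\tilde Q_{t+s}=\tilde Q_t\tilde Q_s$ and $\tilde Q_0=\mathrm{Id}$.

*Step 3: the mass.* Put $u=LF\in B^0_{k-1}$. By (G), $\Lambda=D^ku$ is a positive measure outside $[-1,1]$. Let $\mu_N$ be its restriction to $\{|x|>N\}$, for $N=2,3$. By Lemma 2(a),(d),
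$$u(x)-I^k\mu_N(x)=\Phi_k*(\Lambda-\mu_N)(x)\qquad\text{for every }|x|>N.$$
The right side vanishes for $x<-N$ and is smooth for $x>N$. At $+\infty$ it equals $\kappa_N\Phi_k(x)+O(x^{k-2})$ for some constant $\kappa_N$.

The function $I^k\mu_3$ is locally bounded on $(-3,3)$, where $\mu_3$ has no mass. It is also locally bounded on $\{|x|>2\}$, since it is at most $I^k\mu_2$. Therefore
$$u=I^k\mu_3+\kappa_3F+\text{(a negligible function)}.$$
Since $u=O(w_{k-1})$, Lemma 2(c) shows that $\mu_3$ is finite and that $c:=M(u)=\mu_3(\mathbb R)+\kappa_3$ exists. Applying $P_s$ to the decomposition gives
$$M(P_su)=(\mu_3\tilde Q_s)(\mathbb R)+\kappa_3m(s)=c\,m(s).$$

Now apply $M$ to $P_tF=F+\int_0^tP_su\,ds$. Dominated convergence applies because $|P_su|\le Ce^{Cs}w_{k-1}$. We obtain $m(t)=1+c\int_0^tm(s)\,ds$, so $m(t)=e^{ct}$. Hence $Q_t=e^{-ct}\tilde Q_t$ is the required transition function.

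Finally, $F-f_k/\Gamma(k)\in S_\gamma$, so its image under $L$ is negligible. This gives (3). ∎

## 6. Diffusions

*Proof of Theorem 2.* By Theorem 1 we must decide when (G) holds. Condition (G) is preserved by averaging over translations or over $\mathbb G$. It passes from such averages back to $L$ by dominated convergence. We may therefore compute with smooth $a,b$.

For smooth coefficients and $x\notin\operatorname{supp}\varphi$,
$$D^kLI^k\varphi(x)=\int J(x,y)\varphi(y)\,dy.$$
Here $J=0$ for $x<y$, and for $r=x-y>0$,
$$J(x,y)=\int\Phi_{-k}(x-u)\big[b(u)\Phi_{k-1}(u-y)+a(u)\Phi_{k-2}(u-y)\big]\,du.$$
The integral is a distributional pairing. The products are well defined because the singular supports are disjoint, and $J$ is continuous on $\{x>y\}$. So (G) is equivalent to $J\ge0$ there.

Expand $r^n=((u-y)+(x-u))^n$ and use (1). This gives the following form of Bol's identity:
$$r^n\,\Phi_{k-n+1}(u-y)\Phi_{-k}(x-u)=k(k-1)\cdots(k-n+1)\,(-\partial_u)^n\big[\Phi_{k+1}(u-y)\Phi_{n-k}(x-u)\big].$$
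Use it with $n=2$ for $b$ and with $n=3$ for $a$, and put $h=x-u$:
$$J=\frac{r^{k-2}}{\Gamma(k-1)}\Big[\big\langle\Phi_{2-k}(h),(1-\tfrac hr)_+^k\,b''(x-h)\big\rangle+\frac{k-2}{r}\big\langle\Phi_{3-k}(h),(1-\tfrac hr)_+^k\,a'''(x-h)\big\rangle\Big].\tag{15}$$

For $k=2$ this is $J=b''(x)$. For $k<2$, evaluating the beta integrals gives
$$J=\binom k2E\,b''(x-rT_2)+\binom k3E\,a'''(x-rT_3),\tag{16}$$
so $J\ge0$ is (5). Averaging over translations now settles the cases $k\le2$.

Let $k>2$. The conditions in the table are preserved by averaging over $\mathbb G$ and by limits. So we may replace $a,b$ by their averages over $\mathbb G$. These lie in $S^{2,2}$ and $S^{1,1}$ respectively, by (9) and the argument for (10). Thus $a''$ and $b'$ are bounded, and $a''',b''\in S^{-1,-1}\subset\mathcal U$.

As $r\to\infty$ with $x$ fixed, the two pairings in (15) tend to the finite limits $\Phi_{2-k}*b''(x)$ and $\Phi_{3-k}*a'''(x)$. Hence $J\ge0$ implies $D^{k-2}b''\ge0$. Lemma 2(a),(c), applied with order $k-2$, gives $b''=I^{k-2}\mu$ with $\mu\ge0$ and
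$$\mu(\mathbb R)=\lim_{R\to\infty}\Gamma(k-1)R^{2-k}\big(b'(R)-b'(0)\big)=0.$$
So $b$ is affine, and only the second pairing in (15) remains.

If $2<k\le3$, then $\Phi_{3-k}$ is a positive measure. So $a'''\ge0$ is sufficient, and letting $r\to0$ shows that it is necessary.

If $k>3$, letting $r\to\infty$ gives $D^{k-3}a'''\ge0$. Since $a''$ is bounded, the argument just used gives $a'''=0$. This condition is clearly sufficient.

Finally, when $a''$ is monotone, the limit $a_\infty$ exists. The formula for $c$ follows from (3), because for $x>1$
$$Lf_k=(k-1)\,b\,x^{k-2}+(k-1)(k-2)\,a\,x^{k-3}.\qquad∎$$

*Proof of the Corollary.* (a) After convolution, we may assume that all derivatives of $a,b$ are bounded. We use repeatedly that a bounded convex or concave function on $\mathbb R$ is constant. For $k>2$ the claim is then immediate from the table.

Let $k<2$, $k\ne1$. Letting $r\to0$ in (5) shows that $3b+(k-2)a'$ is convex or concave, hence constant. The expectation in (5) then equals
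$$(k-2)\,(ET_2-ET_3)\,r\,a''''(x)+O(r^2),\qquad ET_2-ET_3=-\frac{k+1}{12}.$$
So $a''''$ has constant sign, and $a''$ is constant. Since $a$ is bounded, it is constant, and then so is $b$.

(b) Let $b=0$ and $k\ne1,2$. By Theorem 2, monotonicity implies $(k-1)(k-2)a'''\ge0$ as a distribution, and for $k\le3$ it is equivalent to this. Then $a''$ is monotone with limit $2a_\infty$ at $+\infty$, and $c=(k-1)(k-2)a_\infty$. This proves the claim for $1<k<2$.

For $k\notin[1,2]$, the existence of a dual forces $a''$ to be nondecreasing with limit $0$. Then $a$ is concave and nonnegative, hence constant. ∎

**Example: jumps can restore duality.** Let $k=3/2$ and $0\ne\theta\in\mathcal D_+$, and consider
$$Lf(x)=(1+\theta(x))f''(x)+K\int_0^\infty\big(f(x-r)-f(x)\big)(1+r)^{-3/2}dr .$$
This generates a Lipschitz stochastic differential equation with compound Poisson jumps, and (H1)–(H3) hold with $\varepsilon=1/2$. By the Corollary, its diffusion part is not monotone of order $3/2$.

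The jump part commutes with $I^k$, so it adds $K(1+r)^{-3/2}$ to the kernel $J$. The diffusion part contributes
$$J_0=\int\Phi_{-3/2}(x-u)\,\Phi_{-1/2}(u-y)\,\theta(u)\,du,$$
which is bounded by (16).

For large $r$, one of $x,y$ lies at distance at least $r/3$ from $\operatorname{supp}\theta$. On $\operatorname{supp}\theta$, the corresponding factor and all its derivatives are $O(r^{-3/2})$. The other factor is a translate of a fixed sum of a compactly supported distribution and a bounded function. Hence $|J_0|\le C(1+r)^{-3/2}$, and (G) holds for $K\ge C$.

By dominated convergence $Lf_k=o(x^{1/2})$, so $c=0$. Thus the full process has a dual of order $3/2$.

## 7. Proof of Theorem 3

If $\hat\Pi$ exists, Tonelli's theorem shows that $\Pi^j$ and $\hat\Pi^j$ are dual for every $j$. Summing the exponential series shows that $P_t$ and $\exp(tq(\hat\Pi-\mathrm{Id}))$ are dual.

Conversely, let $Q_t$ be a dual. Fix $t$ and write $P=P_t$, $Q=Q_t$. For $\varphi,\psi\in\mathcal D$,
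$$Q\psi(y)=\int (Pe_y)\,D_-^k\psi,\qquad\int\varphi\,Q\psi=\int (D_-^k\psi)\,P(I^k\varphi).\tag{17}$$
For $k<1$, Fubini's theorem is justified by (7). For $k\ge1$, duality shows that the finite function $Pe_y(x)$ is nondecreasing in $x$ and nonincreasing in $y$. So it is bounded on $\{x\le N,\ y\ge-N\}$, which suffices.

We claim that $Q(y,\{y\})=P(y,\{y\})$ for a.e. $y$. Write $f_{z,\eta}=f((\cdot-z)/\eta)$. For a probability kernel $K$ and $f\in L^1$, $g\in C_0$, $\zeta\in\mathcal D$, the substitution $z=x-\eta s$ gives
$$\frac1\eta\int\zeta(z)\Big(\int f_{z,\eta}\,Kg_{z,\eta}\Big)dz=\iiint f(s)\,\zeta(x-\eta s)\,g\Big(s+\frac{x'-x}\eta\Big)K(x,dx')\,dx\,ds.$$
As $\eta\to0$, this tends to $\big(\int fg\big)\int\zeta(x)K(x,\{x\})\,dx$.

Take $\varphi=\psi=\chi^{(N)}$ with an integer $N>k$. Then $I^k\varphi\in C_0$, $D_-^k\psi\in L^1$, and
$$\int(D_-^k\psi)\,I^k\varphi=\int\varphi\psi>0.$$
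Apply the limit formula to both sides of the second identity in (17), written for $\varphi_{z,\eta}$ and $\psi_{z,\eta}$. The scaling factors $\eta^{\pm k}$ cancel, and the claim follows.

Hence, for $\psi\in\mathcal D_+$, we have $Q\psi\ge e^{-qt}\psi$ a.e. By (17), (6) and dominated convergence,
$$Q\psi(y)=\lim_{\delta\to0}\int\rho_\delta(y'-y)\,Q\psi(y')\,dy'$$
for every $y$. So $Q_t\ge e^{-qt}\,\mathrm{Id}$ everywhere.

It follows that $Q_t$ is a norm-continuous semigroup on the bounded Borel functions. Thus $Q_t=\exp(tq(\hat\Pi-\mathrm{Id}))$, where
$$\hat\Pi=\lim_{t\to0}\frac{e^{qt}Q_t-\mathrm{Id}}{e^{qt}-1}.$$
As a norm limit of probability kernels, $\hat\Pi$ is a probability kernel. The duality now reads
$$\sum_{j\ge0}\frac{(qt)^j}{j!}\,\Pi^je_y(x)=\sum_{j\ge0}\frac{(qt)^j}{j!}\int e_z(x)\,\hat\Pi^j(y,dz).$$
Wherever these sums are finite at $t=1$, the coefficients of $t$ agree. For $k\ge1$ this is every $(x,y)$. For $k<1$ the sums are finite a.e. on every horizontal and every vertical line, because $\Phi_k$ is uniformly locally integrable. Lemma 3 then gives the identity everywhere. ∎
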